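\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\cG}{{\cal G}}
\newcommand{\gppn}{\gamma_{\rm PPN}}
\newcommand{\UN}{U_{\rm N}}

\begin{document}

\title{Stability and screening of general static spacetimes in $f(R)$ gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the static weak-field solutions of metric $f(R)$ gravity for an arbitrary function $f$ and an arbitrary matter distribution. We assume no symmetry and keep the full nonlinearity of the trace equation. We prove that a system surrounded by a region of low curvature has only three options: its Parameterized Post-Newtonian parameter is close to $\gppn=1/2$, or the scalaron acquires a large positive mass squared, or the solution decays in time. Explicit error bounds are given, and $\gppn\approx1$ is shown to require $\sigma^2+m_0^2>(0.78/a)^2$. Here $a$ is the size of the system, $\sigma$ is the growth rate of perturbations and $m_0^2$ is the largest positive value of the mass squared. Hence in every model with $f''<0$ and $R\ge0$, a screened solution decays within about one light crossing time. The key result for these models is that the mean curvature of a stable solution in any region is at most $3/2$ times its maximum on the boundary, where the constant $3/2$ is optimal. Finally, we extend the bounds to all Jordan-Brans-Dicke theories with $\omega>-3/2$.
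\end{abstract}

\pacs{04.50.Kd, 04.25.Nx, 95.36.+x}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the discovery of cosmic acceleration~\cite{SN}, much work has gone into theories where the Lagrangian of gravity is a nonlinear function of the Ricci scalar,
\begin{equation}
S=\frac{1}{16\pi G}\int {\rm d}^4x\sqrt{-g}\,f(R)+S_{\rm m}\,,
\label{eq:action}
\end{equation}
the prototype being $f(R)=R-\mu^4/R$~\cite{CDTT}. In the metric formalism these theories contain an extra field, the scalaron $F\equiv{\rm d}f/{\rm d}R$. It must be hidden in the Solar System, where the Parameterized Post-Newtonian (PPN) parameter is measured to be $\gppn-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini}.

The prototype model was found to give $\gppn=1/2$ instead~\cite{Chiba,ESK}. Chiba, Smith and Erickcek~\cite{CSE} extended this to general $f$, provided that the source is spherical, that the equations can be linearized around the background curvature, and that the scalaron mass satisfies $|m^2|r^2\ll1$. The recent viability criterion of Li {\em et al.}~\cite{Li} rests on the same assumptions. However, linearization fails precisely when the curvature in the star approaches its value $8\pi G\rho$ in General Relativity (GR).

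Kainulainen, Piilonen, Reijonen and Sunhede~\cite{KPRS} addressed this by integrating the nonlinear equations outwards from the center of a spherical star. In the prototype model they obtained $\gppn=1/2$ for central values $F-1\gtrsim10^{-5}$, with or without dark matter. Much smaller central values gave solutions oscillating around $R=8\pi G\rho$, which have $\gppn\approx1$ but suffer from the Dolgov-Kawasaki instability~\cite{DK}. Supported by numerical solutions of several other models, they proposed that metric $f(R)$ gravity either gives $\gppn=1/2$ or is unstable.

This alternative needs a third branch, since a large {\em positive} $m^2$ can screen the scalaron through the chameleon mechanism~\cite{KW,FTBM,HS}. To our knowledge it has never been shown that nothing else can happen. The existing instability arguments~\cite{DK,Faraoni,Seifert} start from a configuration with $R\approx8\pi G\rho$ and a huge negative $m^2$. Yet stability depends on the configuration as well as on the model~\cite{KS}. These arguments leave open, for example, a model in which $-m^2$ is large only in a narrow range of $F$, so that the tachyonic layers might be too thin to support a growing mode.

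Here we prove that the three branches are exhaustive. We work in the Newtonian limit, where $\gppn$ is defined, and allow any function $f$ with $f''\neq0$, any static density $\rho\ge0$ and any geometry. Nothing is assumed about central values or about the field at infinity. We only need the curvature to be small on some closed surface around the system, and not large and negative inside it. The result is given in Eqns.~(\ref{eq:main1}-\ref{eq:main2}). Compared with Ref.~\cite{CSE}, linearity and spherical symmetry are dropped, and the condition on $|m^2|$ is replaced by stability together with an {\em upper} bound on $m^2$. For $f''<0$ the upper bound is automatic, and we obtain the alternative of Ref.~\cite{KPRS} for this entire class.

Our argument combines three known ideas. The use of $|\nabla F|$ as a trial function goes back to Sternberg and Zumbrun~\cite{SZ} and is central in the theory of stable solutions of elliptic equations without sources~\cite{CFRS}. We apply it in the Birman-Schwinger form of the stability condition~\cite{BS}, where an arbitrary source enters with a favorable sign. The resulting energy is then estimated with a reflection kernel, modelled on H\'elein's proof of the planar isoperimetric inequality~\cite{Helein}.

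Section~\ref{sec:metric} sets up the weak-field equations and the stability condition, and section~\ref{sec:bounds} derives the bounds. We apply them to the Solar System in section~\ref{sec:solar} and to scalar-tensor theories in section~\ref{sec:stg}. Section~\ref{sec:summary} summarizes the results.

\section{Metric $f(R)$ gravity}
\label{sec:metric}

With $U\equiv FR-f$ and $c=1$, the field equations of the action (\ref{eq:action}) and their trace are
\begin{align}
FG_{\mu\nu}&=8\pi GT_{\mu\nu}-\tfrac12Ug_{\mu\nu}
+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F\,,
\label{eq:eom}\\
3\Box F&=2f-FR+8\pi GT\,.
\label{eq:trace}
\end{align}
We assume that $F>0$ and $f''\neq0$ on the solution, so that $R$ is a continuously differentiable function of $F$.

\subsection{The Newtonian approximation}

Let us write $F=F_0(1+\phi)$ with a constant $F_0$, and
\begin{equation}
{\rm d}s^2=-(1+2\Phi){\rm d}t^2+(1-2\Psi){\rm d}{\bm x}^2\,.
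\end{equation}
We take $\Phi$, $\Psi$ and $\phi$ to be small, neglect pressure as a source of gravity and absorb $1/F_0$ into $G$. The relation between $R$ and $\phi$ is {\em not} expanded, since $R$ can change by many orders of magnitude while $\phi$ stays small. This is the usual nonlinear weak-field limit~\cite{KPRS,HS}.

\subsubsection{The trace equation}

Eqn.~(\ref{eq:trace}) now becomes
\begin{equation}
-\ddot\phi+\nabla^2\phi=\tfrac13\left[Z(\phi)-8\pi G\rho\right],
\label{eq:phi}
\end{equation}
where all model dependence is contained in
\begin{equation}
Z\equiv\frac{2f-FR}{F_0}=(1+\phi)R-\frac{2U}{F_0}\,.
\end{equation}
The quantity $U/2F$ plays the role of a cosmological constant $\Lambda$. Thus $Z\approx R-4\Lambda$, and we will simply call $Z$ the curvature. The local scalaron mass is
\begin{equation}
m^2\equiv\frac13\frac{{\rm d}Z}{{\rm d}\phi}
=\frac13\left(\frac{F}{f''}-R\right).
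\label{eq:mass}
\end{equation}
The density $\rho\ge0$ includes any dark matter and is only required to be locally bounded. A static solution $\phi$ is then continuously differentiable, with locally square integrable second derivatives.

\subsubsection{The PPN parameter}

We drop the de Sitter terms of order $\Lambda r^2$ in the metric, which are present also in GR. For a static solution Eqn.~(\ref{eq:eom}) then gives $\nabla^2(\Phi+\phi/2)=\nabla^2(\Psi-\phi/2)=4\pi G\rho$, that is,
\begin{equation}
\nabla^2\Phi=\frac{16\pi G}{3}\rho-\frac Z6\,,\qquad
\nabla^2\Psi=\frac{8\pi G}{3}\rho+\frac Z6\,.
\label{eq:poisson}
\end{equation}
Consider a bounded region $\Omega$ with a smooth connected boundary, containing a mass $M>0$. We define its radius $a$ by the volume, $|\Omega|=4\pi a^3/3$, and denote volume averages over $\Omega$ by $\langle\;\rangle$. The ratio of the fluxes of $\nabla\Psi$ and $\nabla\Phi$ through $\partial\Omega$ is
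\begin{equation}
\gppn=\frac{2+\epsilon}{4-\epsilon}\,,
\label{eq:gamma}
\end{equation}
with $\epsilon$ equal to
\begin{equation}
\bar\epsilon\equiv\frac{\langle Z\rangle}{8\pi G\langle\rho\rangle}\,.
\end{equation}
This number measures the degree of screening: $\epsilon=0$ gives $\gppn=1/2$, and $\epsilon=1$ gives the GR value.

One can also define $\gppn$ at each point of $\Omega$. Let
\begin{equation}
\cG_\kappa(r)\equiv\frac{e^{-\kappa r}}{4\pi r}\,,\qquad
\UN\equiv4\pi G\,\cG_0*(\rho1_\Omega)\,,
\end{equation}
where $*$ denotes convolution and $1_\Omega$ is the characteristic function of $\Omega$. Up to functions harmonic in $\Omega$, which represent external fields, the solution of Eqn.~(\ref{eq:poisson}) is $\Phi=-(4-\epsilon)\UN/3$ and $\Psi=-(2+\epsilon)\UN/3$, with
\begin{equation}
\epsilon({\bm x})\equiv\frac{\cG_0*(Z1_\Omega)}{2\UN}\,.
\end{equation}
The ratio $\Psi/\Phi$ is again given by Eqn.~(\ref{eq:gamma}). We will bound both $\bar\epsilon$ and $\epsilon({\bm x})$.

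\subsection{Stability in time}
\label{sec:stability}

The coupled motion of the scalaron and the matter follows from the Lagrangian
\begin{align}
L={}&\frac{3}{32\pi G}\int\Big[\dot\phi^2-|\nabla\phi|^2
-\frac23\int^\phi\! Z\,{\rm d}\phi\Big]\nonumber\\
&+\frac12\int\rho\,(v^2+\phi)-E_{\rm m}\,,
\label{eq:lagr}
\end{align}
where $E_{\rm m}$ is the internal plus Newtonian gravitational energy of the matter. Unmarked integrals are over all space. Perturb a static solution by $X=(\chi,{\bm\xi})$, where $\chi=\delta\phi$ and ${\bm\xi}$ is the displacement of the matter. The quadratic Lagrangian has the form $K(\dot X)-Q(X)$ with a positive form $K$. We will only need these forms for ${\bm\xi}=0$, where, apart from a common factor $3/32\pi G$,
\begin{equation}
K=\int\chi^2\,,\qquad Q=\int\left(|\nabla\chi|^2+m^2\chi^2\right).
\end{equation}
We define $\sigma\in[0,\infty]$ as the smallest number for which
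\begin{equation}
\int\left(|\nabla\chi|^2+m^2\chi^2\right)\ge-\sigma^2\int\chi^2
\label{eq:sigma}
\end{equation}
holds for all smooth $\chi$ of compact support.

The full system grows at least at the rate $\sigma$, whatever the equation of state. This follows from a standard energy argument~\cite{LMP}. If $\sigma>0$, choose $X_0=(\chi,0)$ with $Q(X_0)=-s^2K(X_0)$, where $s>0$ is arbitrarily close to $\sigma$. The solution with $X(0)=X_0$ and $\dot X(0)=sX_0$ has zero energy, $K(\dot X)+Q(X)=0$. By the equation of motion and the Schwarz inequality, $J\equiv K(X)$ then obeys
\begin{equation}
\ddot J=2K(\dot X)-2Q(X)=4K(\dot X)\ge\dot J^2/J\,.
\end{equation}
Hence $\ln J$ is convex and $J(t)\ge J(0)e^{2st}$. Any bound that we derive for small $\sigma$ therefore applies to every long-lived solution.

Finally, let $m_0^2$ be the supremum of $m^2$ over the solution, or zero if this is negative, and put
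\begin{equation}
\kappa^2\equiv\sigma^2+m_0^2\,,\qquad W\equiv m_0^2-m^2\ge0\,.
\end{equation}
For finite $\kappa$, Eqn.~(\ref{eq:sigma}) reads
\begin{equation}
\int W\chi^2\le\int\left(|\nabla\chi|^2+\kappa^2\chi^2\right).
\label{eq:stab}
\end{equation}
By approximation and Fatou's lemma this extends to all decaying $\chi$ for which the right hand side is finite. Note that no upper bound is imposed on $W$.

\section{Bounds on static solutions}
\label{sec:bounds}

We will show that a region of high curvature which is not supported by a large positive $m^2$ necessarily violates Eqn.~(\ref{eq:stab}). The physical picture is close to Earnshaw's theorem. The curvature acts in Eqn.~(\ref{eq:phi}) as a cloud of negative scalar charge. This cloud attracts itself and is repelled by matter, so matter cannot hold it in place. The proof does not depend on this picture.

\subsection{An inequality for the Yukawa energy}

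Let $n\ge0$ be any Lipschitz function vanishing outside $\Omega$, and consider
\begin{equation}
I\equiv\iint|\nabla n({\bm x})|\,\cG_\kappa(|{\bm x}-{\bm y}|)\,
|\nabla n({\bm y})|\,{\rm d}^3x\,{\rm d}^3y\,.
\label{eq:I}
\end{equation}
We need a lower bound on $I$. For ${\bm z}=r\hat{\bm z}$, define
\begin{equation}
H_{ij}({\bm z})\equiv\cG_\kappa(r)\,(\delta_{ij}-2\hat z_i\hat z_j)\,.
\end{equation}
The matrix in brackets is a reflection, so it preserves lengths. Therefore
\begin{align}
I&\ge\iint\partial_in({\bm x})H_{ij}({\bm x}-{\bm y})\partial_jn({\bm y})
\,{\rm d}^3x\,{\rm d}^3y\nonumber\\
&=-\int n\,\left[(\partial_i\partial_jH_{ij})*n\right],
\label{eq:calib}
\end{align}
where the derivatives of $H_{ij}$ are taken as distributions. The first derivative is locally integrable:
\begin{equation}
\partial_jH_{ij}=-\hat z_i\Big(\cG_\kappa'+\frac{4\cG_\kappa}{r}\Big)
=-\hat z_i\,\frac{\lambda(\kappa r)}{4\pi r^2}\,,
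\end{equation}
where
\begin{equation}
\lambda(x)\equiv(3-x)e^{-x}\,.
\label{eq:lambda}
\end{equation}
The second derivative picks up a point source of strength $\lambda(0)=3$:
\begin{equation}
\partial_i\partial_jH_{ij}=-3\delta({\bm z})+k(r)\,,\quad
k\equiv\frac{\kappa(4-\kappa r)e^{-\kappa r}}{4\pi r^2}\,.
\end{equation}
Thus $I\ge3\int n^2-\int n\,(k*n)$.

Since $n\ge0$, the last integral can only grow if $k$ is replaced by its positive part $k_+$. Using $2n({\bm x})n({\bm y})\le n({\bm x})^2+n({\bm y})^2$ on $\Omega\times\Omega$, we get
\begin{equation}
\int n\,(k*n)\le\sup_{\bm x}\int_\Omega k_+(|{\bm x}-{\bm y}|)\,{\rm d}^3y\int n^2\,.
\end{equation}
The function $k_+$ is non-increasing in $r$. Among regions of a given volume, its integral is thus largest for the ball centered at ${\bm x}$, and for $\kappa a\le4$ it then equals $3-\lambda(\kappa a)$. We conclude that {\em for $\kappa a\le4$ and any shape of $\Omega$,}
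\begin{equation}
I\ge\lambda(\kappa a)\int n^2\,.
\label{eq:lemma}
\end{equation}

From now on $\lambda$ stands for $\lambda(\kappa a)$. On the interval of interest it decreases from $\lambda(0)=3$, passes $2$ just above $\kappa a=0.3$, and reaches $1$ at
\begin{equation}
\kappa a=x_*\approx0.792\,.
\end{equation}

\subsection{The curvature inside the system}

We now take a static solution of Eqn.~(\ref{eq:phi}) with $\kappa a<x_*$. Let $Z_b\ge0$ be a constant such that
\begin{equation}
Z\le Z_b\;\;\text{on }\partial\Omega\,,\qquad
Z\ge-Z_b\;\;\text{in }\Omega\,.
\label{eq:Zb}
\end{equation}
For $R\ge0$ the second condition only requires $Z_b\gtrsim4\Lambda$, so $Z_b$ is essentially the ambient curvature. Let $\phi_-$ and $\phi_+$ be the minimum and maximum of $\phi$ on $\partial\Omega$. As the boundary is connected, $Z(\phi)\le Z_b$ for all $\phi\in[\phi_-,\phi_+]$.

The function $Y(\phi)\equiv Z(\phi)-3m_0^2\phi$ has the derivative $-3W$, so it is non-increasing on the range of the solution. We apply Eqn.~(\ref{eq:lemma}) to
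\begin{equation}
n\equiv\left[Y(\phi)-Y(\phi_-)\right]_+1_\Omega\,.
\label{eq:n}
\end{equation}
This function vanishes on $\partial\Omega$ and is Lipschitz. Where $n>0$ one has $\phi<\phi_-$, and hence
\begin{equation}
\nabla n=-3W\nabla\phi\,,\qquad Z\le Z_b+n\,.
\label{eq:nprops}
\end{equation}
Elsewhere $\nabla n=0$ almost everywhere.

Let $g\equiv|\nabla\phi|$ where $n>0$ and $g\equiv0$ elsewhere, so that $|\nabla n|=3Wg$. Our trial function is
\begin{equation}
\chi=\cG_\kappa*|\nabla n|\,.
\label{eq:trial}
\end{equation}
It satisfies $(\kappa^2-\nabla^2)\chi=|\nabla n|$, so that
\begin{equation}
I=\int\left(|\nabla\chi|^2+\kappa^2\chi^2\right)=3\int Wg\chi\,.
\end{equation}
The Schwarz inequality and the stability condition (\ref{eq:stab}) now give
\begin{equation}
I^2\le9\int Wg^2\int W\chi^2\le9I\int Wg^2\,.
\label{eq:BS}
\end{equation}
The last integral is determined by the field equation. Indeed, from Eqns.~(\ref{eq:nprops}) and (\ref{eq:phi}),
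\begin{align}
9\int Wg^2&=-3\int\nabla n\cdot\nabla\phi=3\int n\nabla^2\phi\nonumber\\
&=\int n\,(Z-8\pi G\rho)\nonumber\\
&\le\int n\,(n+Z_b-8\pi G\rho)\,.
\label{eq:upper}
\end{align}
Combining Eqns.~(\ref{eq:lemma}), (\ref{eq:BS}) and (\ref{eq:upper}), we arrive at
\begin{equation}
(\lambda-1)\int n^2+8\pi G\int n\rho\le Z_b\int n\,.
\label{eq:key}
\end{equation}
The function $f$ has disappeared from this inequality, and the matter term can be dropped because it is non-negative. Since $\lambda>1$, the Schwarz inequality yields
\begin{equation}
\langle n\rangle\le\langle n^2\rangle^{1/2}\le\frac{Z_b}{\lambda-1}\,.
\label{eq:nbound}
\end{equation}

Consider first the case $m_0=0$. Then $Z$ is non-increasing in $\phi$, so $Z\le Z_b+n$ everywhere in $\Omega$, and only the first of the conditions (\ref{eq:Zb}) is needed. Thus, {\em if $m^2\le0$, every solution with $\sigma a<x_*$ satisfies}
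\begin{equation}
\langle Z\rangle\le\frac{\lambda}{\lambda-1}\,Z_b\,,
\label{eq:mean}
\end{equation}
{\em and for $\sigma=0$ the coefficient is $3/2$}. If in addition $8\pi G\rho\ge Z_b$ throughout $\Omega$, then Eqn.~(\ref{eq:key}) forces $n=0$, and $Z\le Z_b$ at every point. This is the situation when the curvature on $\partial\Omega$ is at most the value set by a uniform dark matter halo. The curvature inside the star then never exceeds its value in the halo.

\subsection{Bounds on $\gppn$}

For $m_0>0$ the curvature can also grow where $\phi>\phi_+$, but only with a slope of at most $3m_0^2$. Considering separately $\phi<\phi_-$, $\phi\in[\phi_-,\phi_+]$ and $\phi>\phi_+$, we find in $\Omega$
\begin{equation}
-Z_b\le Z\le Z_b+n+3m_0^2\,(\phi-\phi_+)_+\,.
\label{eq:Zbound}
\end{equation}
Moreover, $-3\nabla^2\phi\le8\pi G\rho+Z_b$, so the maximum principle gives
\begin{equation}
3(\phi-\phi_+)_+\le\cG_0*\left[(8\pi G\rho+Z_b)1_\Omega\right].
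\label{eq:wbound}
\end{equation}
Comparing $\Omega$ with a ball centered at ${\bm x}$ as before, one has for every ${\bm x}$
\begin{equation}
\cG_0*1_\Omega\le\frac{a^2}{2}\,,\qquad
\cG_0^2*1_\Omega\le\frac{a}{4\pi}\,.
\label{eq:balls}
\end{equation}
By the first of these, the average of the right hand side of Eqn.~(\ref{eq:wbound}) is at most $(8\pi G\langle\rho\rangle+Z_b)a^2/2$. With Eqn.~(\ref{eq:nbound}) this bounds the average of Eqn.~(\ref{eq:Zbound}).

For the local parameter we convolve Eqn.~(\ref{eq:Zbound}) with $\cG_0$. The right hand side of Eqn.~(\ref{eq:wbound}) is at most $2\UN+Z_ba^2/2$. The second estimate in (\ref{eq:balls}) and the Schwarz inequality give
\begin{equation}
\cG_0*n\le\frac{Z_ba^2}{\sqrt3\,(\lambda-1)}\,,\qquad
\cG_0*(\UN1_\Omega)\le GMa\,,
\end{equation}
where the latter follows by applying the Schwarz inequality to each mass element. It is convenient to express the ambient curvature through
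\begin{equation}
\epsilon_b\equiv\frac{Z_b}{8\pi G\langle\rho\rangle}=\frac{Z_ba^3}{6GM}\,.
\end{equation}

Collecting the terms, we obtain our main result. {\em For any $f$ and any $\rho\ge0$, every static solution of Eqn.~(\ref{eq:phi}) that obeys the conditions (\ref{eq:Zb}) and has $(\sigma^2+m_0^2)^{1/2}a<x_*$ satisfies}
\begin{equation}
-\epsilon_b\le\bar\epsilon\le\frac{\lambda}{\lambda-1}\,\epsilon_b
+\frac{(m_0a)^2}{2}(1+\epsilon_b)\,,
\label{eq:main1}
\end{equation}
{\em and, at every point of $\Omega$,}
\begin{align}
-\frac32\epsilon_b\le\frac{a\UN}{GM}\,\epsilon({\bm x})\le{}&
\Big(\frac32+\frac{\sqrt3}{\lambda-1}\Big)\epsilon_b\nonumber\\
&+(m_0a)^2\Big(1+\frac34\epsilon_b\Big)\,.
\label{eq:main2}
\end{align}
By Eqn.~(\ref{eq:gamma}), $\gppn-1/2=3\epsilon/(8-2\epsilon)$. The deviation from $1/2$ is therefore at most of order $\epsilon_b+(m_0a)^2$ as long as $\kappa a$ stays away from $x_*$.

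Conversely, suppose that $\epsilon_b\le10^{-3}$ and $\kappa a\le0.78$. Then $\lambda>1.017$, and the right hand side of Eqn.~(\ref{eq:main1}) is less than $0.37$. Hence {\em a system with $\epsilon_b\le10^{-3}$ can reach $\bar\epsilon\ge1/2$, and in particular $\gppn\approx1$, only if}
\begin{equation}
\sigma^2+m_0^2>\left(\frac{0.78}{a}\right)^2.
\label{eq:three}
\end{equation}
A screened system must thus either contain a heavy scalaron or decay on the scale of its light crossing time.

\subsection{Optimality of the constants}

Let $\Omega$ be a ball and take $\rho=0$. Choose a smooth non-increasing profile $Z(r)$, equal to $Z_b+h$ for $r\le a-\delta$ and to $Z_b$ for $r\ge a$, with $h>0$. Eqn.~(\ref{eq:phi}) gives
\begin{equation}
\phi'(r)=\frac{1}{3r^2}\int_0^rZ(s)s^2{\rm d}s>0\,.
\end{equation}
The profile therefore defines a non-increasing function $Z(\phi)$, so that $m_0=0$. Its flat parts correspond to the limit $f''\to-\infty$. When $\delta\to0$,
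\begin{equation}
W=-\frac{Z'(r)}{3\phi'(r)}\;\to\;\frac{3h}{(Z_b+h)\,a}\,\delta(r-a)\,.
\label{eq:shell}
\end{equation}
A radial potential well of depth $W(r)$ has no bound state if $\int rW{\rm d}r<1$~\cite{Bargmann}. Thus $\sigma=0$ for any $h<Z_b/2$ and small enough $\delta$, while $\langle Z\rangle\to Z_b+h$. This shows that {\em the constant $3/2$ in Eqn.~(\ref{eq:mean}) cannot be improved}.

Next set $Z_b=0$, and place just outside $r=a$ a thin rigid shell of mass $M=\int Z/8\pi G$. Beyond the shell $\phi$ is constant, so $\gppn=1$ exactly. The well (\ref{eq:shell}) now has the strength $3/a$, and its ground state satisfies
\begin{equation}
3\left(1-e^{-2\sigma a}\right)=2\sigma a\,,
\end{equation}
which gives $\sigma a\approx1.41$. The best possible value of the threshold $x_*$ thus lies between $0.79$ and $1.42$. We have not determined it exactly.

\subsection{Range of validity}

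We have written the equations in all of space, but the argument is local. Let $\Omega$ be a ball, and suppose that the solution is only known in a concentric ball of radius $\ell>3a$. Define $\sigma$ and $m_0$ using that ball alone, and replace $\cG_\kappa$ in Eqn.~(\ref{eq:trial}) by its Dirichlet Green function. For a source in $\Omega$, the maximum principle shows that the latter is smaller than $\cG_\kappa$ by at most $e^{-\kappa(\ell-a)}/4\pi(\ell-a)$. On the other hand, $\cG_\kappa\ge e^{-2\kappa a}/8\pi a$ between any two points of $\Omega$. Eqns.~(\ref{eq:main1}-\ref{eq:main2}) hence remain valid with
\begin{equation}
\lambda\;\to\;\frac{\ell-3a}{\ell-a}\,\lambda\,,
\end{equation}
as long as this number exceeds one.

The result also does not rely on a delicate cancellation in the energy. If the gradient term in Eqn.~(\ref{eq:sigma}) is multiplied by $1+\eta$ with $\eta>0$, the only change in the proof is $\lambda\to\lambda/(1+\eta)$. Still, our statements are proved for the Newtonian system (\ref{eq:phi}), (\ref{eq:poisson}) and (\ref{eq:lagr}), and we make no claim about strongly gravitating stars.

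\section{Solar System constraints}
\label{sec:solar}

\subsection{Models with $f''<0$}

By Eqn.~(\ref{eq:mass}), $m_0=0$ in every model with $f''<0$ and $R\ge0$. Let $\Omega$ be a ball of radius $a=100$~AU around the Sun. Suppose that the curvature on its surface is at most $8\pi G\rho_{\rm DM}$, where $\rho_{\rm DM}=0.3$~GeV/cm$^3$. Then $\epsilon_b\approx3.8\times10^{-12}$. An $e$-folding time of more than two days means that $\sigma a<0.3$ and $\lambda>2$. Eqn.~(\ref{eq:main1}) then gives
\begin{equation}
\left|\gppn-\tfrac12\right|<3\times10^{-12}\,.
\end{equation}
By Eqn.~(\ref{eq:main2}), the local deviation at a distance $r$ from the Sun is less than $5\times10^{-12}\,r/a$. Both numbers are far below the corrections of order $10^{-6}$ omitted in the Newtonian limit. They do not depend on the form of $f$, on the solar density profile or on the value of $F$ at the center.

We can instead choose $a=1.6\,r_\odot$, close to the impact parameter of the Cassini measurement. The condition $\epsilon_b\le10^{-3}$ then allows a curvature on $\partial\Omega$ that is many orders of magnitude above the coronal value of $8\pi G\rho$. By Eqn.~(\ref{eq:three}), any such solution with $\gppn\approx1$ has an $e$-folding time of less than five seconds.

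\subsubsection{The model $f(R)=R-\mu^4/R$}

In this model even the assumption about the boundary can be removed, because $-m^2$ grows faster than $R$. On the branch $R>0$ one has $F>1$, and
\begin{equation}
-m^2\ge\frac{R^3}{6\mu^4}\,,\qquad Z\le R\,.
\end{equation}
Take $\chi=1$ in a ball of radius $a$ and $\chi=(a/r)e^{-\sigma(r-a)}$ outside it. Eqn.~(\ref{eq:sigma}) and H\"older's inequality give
\begin{equation}
\langle R\rangle^3\le\langle R^3\rangle\le
6\mu^4\Big(\sigma^2+\frac{3\sigma}{a}+\frac{3}{a^2}\Big)\,.
\label{eq:CDTT}
\end{equation}
Also $Z\ge-3\mu^2\sqrt{F-1}/F_0$, which is at most of order $\mu^2$ in magnitude. With $\mu^2\approx2.5\times10^{-52}$~m$^{-2}$, $a=1$~AU and $\sigma\le1/a$, we find $|\bar\epsilon|<2\times10^{-12}$. Every solution with an $e$-folding time above about $500$~s therefore has $\gppn=1/2$. This includes all central values intermediate between the two classes studied in Ref.~\cite{KPRS}. In the opposite case of $\bar\epsilon\approx1$ and $a=r_\odot$, Eqn.~(\ref{eq:CDTT}) gives $1/\sigma\lesssim10^{-26}$~s, which is the time scale of Ref.~\cite{DK}.

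\subsection{Other forms of $f(R)$}

For a general model, stability and Eqn.~(\ref{eq:three}) with $a=1.6\,r_\odot$ require $m_0^{-1}<2.1\,r_\odot$. That is, somewhere on the solution $m^2$ must be positive, with a Compton length no larger than about the solar diameter. A range of $F$ in which $m^2$ is negative cannot substitute for this, however large $|m^2|$ may be. Chameleon models~\cite{FTBM,HS} satisfy the requirement by construction. Our result shows that such a large positive mass is necessary for stable screening, also for nonlinear and nonspherical configurations.

\section{Scalar-tensor equivalence}
\label{sec:stg}

Metric $f(R)$ gravity is the case $\omega=0$ of the Jordan-Brans-Dicke theory with Lagrangian $FR-\omega(\nabla F)^2/F-U(F)$, while the Palatini version corresponds to $\omega=-3/2$. For any $\omega>-3/2$ the weak-field equation is
\begin{equation}
(2\omega+3)(-\ddot\phi+\nabla^2\phi)=Z(\phi)-8\pi G\rho\,,
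\label{eq:JBD}
\end{equation}
where $Z=(FU'-2U)/F_0$ and $m^2=Z'(\phi)/(2\omega+3)$. The potentials $\Phi+\phi/2$ and $\Psi-\phi/2$ are still Newtonian, so that
\begin{equation}
\gppn=\frac{2\omega+2+\epsilon}{2\omega+4-\epsilon}\,.
\end{equation}

The proof in section~\ref{sec:bounds} goes through with $Y=Z-(2\omega+3)m_0^2\phi$. The factors of $3$ that come from the field equation become $2\omega+3$, and they cancel in Eqn.~(\ref{eq:key}) and between Eqns.~(\ref{eq:Zbound}) and (\ref{eq:wbound}). Thus {\em the bounds (\ref{eq:main1}-\ref{eq:three}) hold unchanged for every $\omega>-3/2$ and every twice continuously differentiable potential $U$}. Here $m^2$ is allowed to change sign on the solution.

This has a consequence for the Palatini limit. It was observed in Ref.~\cite{KPRS} that when $Z'<0$, perturbations around the Palatini solution $Z=8\pi G\rho$ grow arbitrarily fast as $\omega\to-3/2$. One might still hope to approach that solution through some other family of static configurations. Eqn.~(\ref{eq:three}) rules out any long-lived weak-field family of this kind. Any such family with $\epsilon_b\le10^{-3}$ and $\bar\epsilon\to1$ eventually has $\sigma>0.78/a$, independently of $\omega$.

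\section{Conclusions}
\label{sec:summary}

We have analyzed the static solutions of metric $f(R)$ gravity in the Newtonian limit, without restricting the geometry of the source or the nonlinearity of the model. The analysis shows that a system in a low-curvature environment has $\gppn\approx1/2$, with the explicit errors (\ref{eq:main1}-\ref{eq:main2}), unless the scalaron mass or the growth rate of perturbations is comparable to its inverse size or larger. For $f''<0$ and $R\ge0$ this proves the alternative between $\gppn=1/2$ and instability that was proposed in Ref.~\cite{KPRS} on the basis of particular spherical solutions. For other models it shows that a heavy scalaron is the only exception.

The underlying reason is that stability limits the curvature inside a region by the curvature on its boundary, regardless of how much matter the region contains. For $m^2\le0$ we found the optimal constant, $3/2$, in this relation. The same bounds hold in all Jordan-Brans-Dicke theories with $\omega>-3/2$. The exact value of the threshold $x_*$ and the extension to relativistic stars remain open.

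\end{document}
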